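\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

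\title{Correlated initialization of deep residual networks\\ with Lipschitz activations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benning, Nourdin and Peccati proved that a residual network with long-range dependent weights converges, at the critical scaling, to a Young differential equation driven by a Hermite process. They require a bounded activation with Lipschitz derivative and high moments of the weights. We prove the limit theorem for every Lipschitz activation, including ReLU, and for weights of finite variance. We also prove a form of their blow-up conjecture: above the critical scaling, the largest hidden state diverges whenever the activation confines no point to a bounded set.

The main obstacle is that Young equations with Lipschitz coefficients can have several solutions. We show that this almost surely does not happen for a Hermite driver, of any rank and any Hurst index in $(\frac12,1)$. No ellipticity is needed. The proof combines the invertibility of the flow with a decomposition of the noise into forward and backward It\^o integrals.
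\end{abstract}

\section{Introduction}

A residual network \cite{He} of depth $L$ updates its hidden state by
\begin{equation}\label{eq:net}
h_{l+1}=h_l+\lambda_L\,\sigma(w_l,h_l)v_l,\qquad l=0,\dots,L-1.
\end{equation}
The right size of $\lambda_L$ depends on how the weights $v_l$ are correlated across layers. For independent weights, Marion, Fermanian, Biau and Vert \cite{MFBV} showed that $L^{-1/2}$ separates convergence to the identity from explosion. Their experiments with fractional noise of Hurst index $H>\frac12$ placed the transition at $L^{-H}$.

Benning, Nourdin and Peccati \cite[Theorem 2.11]{BNP} identified the limit at this scale. They take $v_l$ to be a function of Hermite rank $q$ of a Gaussian sequence whose correlations decay like $k^{-\alpha}$, with $\alpha q<1$. The hidden states then converge to the solution of a Young equation driven by a Hermite process of index $H=1-\alpha q/2$. Their theorem assumes that $\sigma$ is bounded with a Lipschitz derivative, that $v_l$ has more than $2/(1-\alpha q)$ moments, and that $w$ is H\"older continuous of order greater than $\frac12$. It therefore excludes ReLU, the activation used in their experiments. They leave blow-up above the critical scale as a conjecture \cite[Remark 2.13]{BNP}.

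\paragraph*{Our contributions}
\begin{enumerate}
\item \textbf{The depth limit for all Lipschitz activations.} Theorem~\ref{thm:main} removes boundedness and every differentiability assumption on $\sigma$. It needs only two moments of the weights. It allows any H\"older exponent greater than $1-H$ for $w$, which is the range of Young integration.

\item \textbf{Blow-up above the critical scale.} Theorem~\ref{thm:blow} shows that $\max_l|h_l|\to\infty$ in probability for every super-critical scaling that tends to zero. Its non-degeneracy condition on $\sigma$ is sharp (Remark~\ref{rem:sharp}).

\item \textbf{Uniqueness for Lipschitz Young equations.} Theorem~\ref{thm:uniq} states that, for almost every path of a Hermite process, an equation with Lipschitz coefficient has exactly one solution from every initial point. To our knowledge this is new even for fractional Brownian motion.
\end{enumerate}

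\begin{remark}[Related work and sources of ideas]
The deterministic theory gives uniqueness for a $\gamma$-H\"older driver when the coefficient has more than $1/\gamma$ derivatives \cite{Ly,NR}, and Davie \cite{Da08} showed that it can fail below that threshold. For fractional Brownian motion with $H>\frac12$, Matsuda and Mayorcas \cite{MM}, improving on \cite{MP}, proved uniqueness among adapted solutions for elliptic, time-independent coefficients of H\"older exponent greater than $1/(2H)$. This is the closest earlier result. It reaches below Lipschitz regularity, which ours does not, but it relies on Gaussianity and ellipticity. It leaves open uniqueness among all solutions for a fixed path, known as path-by-path uniqueness \cite{Da07}.

Our decomposition of the noise is a fractional analogue of that of Lyons and Zheng \cite{LZ}. The principle that a reversible system with little memory cannot react to many local inputs is familiar from branching programs \cite{BRRY}. Deducing path-by-path uniqueness from the regularity of a flow is an idea of Shaposhnikov \cite{Sh}. Lemmas~\ref{lem:euler} and~\ref{lem:comp} are versions of known estimates \cite{Da08,FV06}. Lemma~\ref{lem:steer} steers the noise through its high frequencies, in the spirit of \cite{CF}.
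\end{remark}

\section{Depth limit with Lipschitz activations}

We use the model of \cite{BNP}.

\begin{definition}[ResNet]
Let $\cW$ be a separable Banach space, $\sigma\colon\cW\times\R^d\to\R^{d\times r}$ and $h_0\in\R^d$. The hidden states are given by \eqref{eq:net}, with $w_l\in\cW$, $v_l\in\R^r$ and $\lambda_L\ge0$. We write $\bar h^L$ and $\bar z^L$ for the piecewise linear paths on $[0,1]$ with
\[
\bar h^L_{l/L}=h_l,\qquad \bar z^L_{l/L}=\lambda_L\sum_{i<l}v_i .
\]
\end{definition}

\begin{definition}[Correlated initialization]\label{def:init}
The $r$ coordinates of $(v_l)$ are independent copies of $(\phi(\xi_l))$. Here $(\xi_l)$ is a stationary sequence of jointly Gaussian $N(0,1)$ variables with correlation $\rho(k)=k^{-\alpha}\ell(k)$ for $k\ge1$, where $\ell$ is slowly varying. The function $\phi$ is square integrable, with Hermite expansion $\sum_{k\ge q}c_kH_k$, where $q\ge1$ and $c_q\neq0$. We assume $0<\alpha q<1$ and put
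\[
H=1-\tfrac{\alpha q}2,\qquad \lambda_L^*=L^{-H}\ell(L)^{-q/2}.
\]
\end{definition}

Of the conditions imposed on $\sigma$ in \cite{BNP}, we keep only the following one.

\begin{assumption}[Activation]\label{ass:sigma}
For some continuous function $C_\sigma$,
\[
|\sigma(w,h)-\sigma(w',h')|\le C_\sigma(|w|,|w'|)\bigl(|h-h'|+(1+|h|+|h'|)|w-w'|\bigr).
\]
\end{assumption}

\begin{example}\label{ex:classic}
The block $V_l\psi(W_lh_l+\mathsf b_l)$ has the form $\sigma(w_l,h_l)v_l$, where $w_l=(W_l,\mathsf b_l)$ and $v_l$ lists the entries of $V_l$. Assumption~\ref{ass:sigma} holds for every Lipschitz $\psi\colon\R\to\R$, because
\[
|\psi(Wh+\mathsf b)-\psi(W'h'+\mathsf b')|\le \operatorname{Lip}(\psi)\bigl(|W||h-h'|+|h'||W-W'|+|\mathsf b-\mathsf b'|\bigr).
\]
This covers ReLU, leaky ReLU, ELU, GELU, SiLU and softplus.
\end{example}

We write $x_{s,t}=x_t-x_s$, and $x_I$ for the increment over an interval $I$. The $\gamma$-H\"older seminorm on $I$ is $[x]_{\gamma,I}$, and $[x]_\gamma=[x]_{\gamma,[0,1]}$.

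\begin{assumption}[Inner weights]\label{ass:w}
We have $w_l=w^L_{l/L}$, where the processes $w^L$ are independent of $(v_l)$ and converge in distribution in $C([0,1],\cW)$ to a process $\mathbf w$. For some $\beta\in(1-H,1]$, the seminorms $[w^L]_\beta$ are tight.
\end{assumption}

Both initializations of the inner weights considered in \cite{BNP} satisfy this assumption.

\begin{definition}[Hermite process]\label{def:herm}
Let $q\ge1$, $H\in(\frac12,1)$, $\alpha=2(1-H)/q$ and $\mu=(1-\alpha)/2$. Let $B$ be a two-sided Brownian motion with multiple integrals $\cI_j$, and let $k_t(x)=(t-x)_+^{\mu-1}$. Define $Z^{(0)}_t=t$ and the continuous processes
\[
Z^{(j)}_t=\cI_j\Bigl(\int_0^tk_u^{\otimes j}\,du\Bigr),\qquad 1\le j\le q.
\]
The Hermite process of rank $q$ and index $H$ is $AZ^{(q)}$, where $A>0$ makes the variance at time $1$ equal to $1$. We write $Z$ for a vector of $r$ independent copies.
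\end{definition}

The process $Z$ is $H$-self-similar, has stationary increments, and is H\"older continuous of every order below $H$. A \emph{solution} of $dy_t=b(t,y_t)\,dz_t$ is a continuous path, of finite $\mathfrak p$-variation for some $\mathfrak p<2$, that satisfies the integrated equation in the sense of Young. It need not be adapted.

\begin{theorem}[Depth limit]\label{thm:main}
Let the weights be as in Definition~\ref{def:init}, with $\phi(\xi_0)\in L^p$ for some $p\ge2$, and let Assumptions~\ref{ass:sigma} and~\ref{ass:w} hold. Suppose that $\lambda_L/\lambda_L^*\to c\in[0,\infty)$. Take $Z$ independent of $\mathbf w$ and put
\[
z=c\,c_q\sqrt{\frac{q!}{H(2H-1)}}\;Z .
\]
Then, almost surely, the equation
\begin{equation}\label{eq:limit}
d\mathbf h_t=\sigma(\mathbf w_t,\mathbf h_t)\,dz_t,\qquad \mathbf h_0=h_0,
\end{equation}
has exactly one solution on $[0,1]$. Moreover $(\bar z^L,\bar h^L)\to(z,\mathbf h)$ in distribution, in the $\theta$-H\"older norm for every $0<\theta<H-\frac1p$ and in the $\mathfrak p$-variation norm for every $\mathfrak p>\frac1H$.
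\end{theorem}

\begin{proof}[Sketch of the proof]
Since $2H>1$, second moments already bound the variation of $\bar z^L$. The network is an Euler scheme driven by $\bar z^L$, and the Lipschitz bound on $\sigma$ makes these schemes relatively compact. Every limit point solves \eqref{eq:limit}, and Theorem~\ref{thm:uniq} shows that there is only one solution.
\end{proof}

The case $c=0$ gives the sub-critical regime.

\begin{corollary}[Sub-critical scaling]
If $\lambda_L/\lambda^*_L\to0$, then $\bar h^L$ converges in probability, in the same norms, to the constant path $h_0$.
\end{corollary}

Call a Lipschitz map $b\colon\R^d\to\R^{d\times r}$ \emph{unconfined} if, from every starting point, the set of points reached by $\dot y=b(y)u_t$ with piecewise constant controls $u$ is unbounded.

\begin{theorem}[Super-critical scaling]\label{thm:blow}
Let the weights be as in Definition~\ref{def:init}, and let Assumptions~\ref{ass:sigma} and~\ref{ass:w} hold. Suppose that $\sigma(\mathbf w_0,\cdot)$ is almost surely unconfined. If $\lambda_L\to0$ and $\lambda_L/\lambda_L^*\to\infty$, then
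\[
\max_{0\le l\le L}|h_l|\to\infty\quad\text{in probability}.
\]
\end{theorem}

If $b(y)$ is surjective for every $y$, then $b$ is unconfined. Indeed, the closure of a bounded reachable set would be compact and invariant, yet one could move outwards from its point of largest norm. In Example~\ref{ex:classic}, surjectivity means that the vector $\psi(Wh+\mathsf b)$ never vanishes. This always holds for the logistic sigmoid and for softplus.

\section{Discussion}

These results describe the three regimes at initialization: the identity below $\lambda_L^*$, a Hermite-driven equation at $\lambda^*_L$, and blow-up above it.

\begin{remark}[Lipschitz continuity is the right hypothesis]
Let $\theta\in[\frac12,1)$ and $d=r=1$. By the chain rule, $dy=|y|^\theta dZ$ with $y_0=0$ is solved both by $0$ and by $((1-\theta)Z_+)^{1/(1-\theta)}$. Uniqueness therefore fails for every H\"older class below Lipschitz.
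\end{remark}

\begin{remark}[The blow-up criterion is sharp]\label{rem:sharp}
Suppose that $w_l=w$ is constant and deterministic, and that the set reachable from $h_0$ under $\sigma(w,\cdot)$ is bounded. The solutions driven by piecewise linear interpolations of $z$ stay in that set. By Lemma~\ref{lem:comp} and uniqueness, $\mathbf h$ stays in its closure, whatever the value of $c$. Theorem~\ref{thm:main} and a diagonal argument then give $c_L\to\infty$ such that, at the scaling $c_L\lambda_L^*\to0$, the hidden states remain in a fixed ball with probability tending to one. Thus, for constant inner weights, the conclusion of Theorem~\ref{thm:blow} holds for all $h_0$ and all the scalings in that theorem exactly when $\sigma(w,\cdot)$ is unconfined.
\end{remark}

Some questions remain open. Theorem~\ref{thm:blow} concerns the largest hidden state, and we do not prove that $|h_L|$ itself diverges. That theorem also does not apply when $\sigma(\mathbf w_0,\cdot)$ has a zero, as for ReLU without bias, although Theorem~\ref{thm:main} does. Finally, we do not treat training, or the range $\alpha q\ge1$, where the limit is no longer a Young equation (see \cite{AKP} for the rough driver in the summable case).

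\section{Young equations with Lipschitz coefficients}

Let $\cS(\beta,\Lambda)$ be the set of maps $b\colon[0,1]\times\R^d\to\R^{d\times r}$ such that
\[
|b(t,x)-b(t,y)|\le\Lambda|x-y|,\qquad |b(t,x)|\le\Lambda(1+|x|),
\]
\[
|b(t,x)-b(s,x)|\le\Lambda(1+|x|)|t-s|^\beta .
\]

\begin{theorem}[Path-by-path uniqueness]\label{thm:uniq}
Let $q\ge1$, $H\in(\frac12,1)$ and $\beta>1-H$, and let $b\in\cS(\beta,\Lambda)$ be deterministic. Almost surely, for every $x\in\R^d$, the equation $dy_t=b(t,y_t)\,dZ_t$ with $y_0=x$ has exactly one solution on $[0,1]$.
\end{theorem}

We will smooth $b$ and bound the derivative of the resulting flow. This derivative solves a linear equation driven by $\int\nabla b(t,X_t)\,dZ_t$, and we know only that the integrand is bounded. For a general bounded adapted integrand there is no estimate, since $Z$ is not a semimartingale. But the flow is invertible. Hence $X_t$ can be computed from $X_0$ and the past of the noise, and also from $X_1$ and its future. The next two results exploit this.

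Put $\check k_t(x)=(x-t)_+^{\mu-1}$ and $\kappa=\Beta(\mu,\alpha)/\Beta(\mu,\mu)$.

\begin{lemma}[Forward and backward decomposition]\label{lem:fb}
There is a two-sided Brownian motion $\tilde B$, with multiple integrals $\tilde\cI_j$, such that for $1\le j\le q$ and every bounded interval $I\subset[0,\infty)$,
\[
Z^{(j)}_I=\tilde\cI_j\Bigl(\int_I\check k_t^{\otimes j}dt\Bigr)=\kappa\bigl(P^j_I+\tilde P^j_I\bigr),
\]
where
\[
P^j_I=\cI_j\Bigl(\int_Ik_t^{\otimes(j-1)}\otimes\check k_t\,dt\Bigr),\qquad
\tilde P^j_I=\tilde\cI_j\Bigl(\int_I\check k_t^{\otimes(j-1)}\otimes k_t\,dt\Bigr).
\]
\end{lemma}

Apply the lemma to each coordinate of $Z$. Let $\cF_t$ be generated by the increments of the $r$ motions $B$ before time $t$. Let $\tilde\cF_t$ be generated by the increments of the $r$ motions $\tilde B$ after time $t$. Then $Z_{s,t}$ is measurable for both $\cF_t$ and $\tilde\cF_s$.

Let $N$ be a power of two, $t_i=i/N$ and $I_i=[t_i,t_{i+1}]$. A \emph{two-sided pair} $(f,g)$ consists of $[-1,1]$-valued variables $f_i,g_i$, $0\le i<N$, such that $f_i$ is $\cF_{t_i}$-measurable and $g_i$ is $\tilde\cF_{t_{i+1}}$-measurable. We view $f$ and $g$ as step functions.

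\begin{proposition}[Two-sided integrands]\label{prop:key}
Let $\gamma\in(\frac12,H)$, and fix one coordinate of the noise. There is an almost surely finite random variable $\sC$ with the following property. For every $N$, every $K\ge1$ and every fixed family of at most $e^K$ two-sided pairs, there is an event of probability at least $1-e^{-K}$ on which all pairs in the family satisfy
\[
\max_i|f_i-g_i|\le N^{-1/2}\quad\Longrightarrow\quad
\Bigl[\int_0^{\cdot}f\,dZ^{(q)}\Bigr]_\gamma\le\sC K^{1-\gamma}.
\]
\end{proposition}

We also need two deterministic facts. In both, $\frac12<\gamma<1$ and $1-\gamma<\beta\le\gamma$. The Euler scheme on a finite grid is defined by $x_{s,t}=b(s,x_s)z_{s,t}$ for consecutive grid points $s<t$.

\begin{lemma}[Euler estimates]\label{lem:euler}
Let $b\in\cS(\beta,\Lambda)$, and let $x$ be the Euler scheme on a grid in $[0,1]$, started from $x_0$. Let $\omega$ be superadditive, with $\omega(s,t)\ge t-s$ and $|z_{s,t}|\le\omega(s,t)^\gamma$ on the grid. There is $C=C(\beta,\gamma,\Lambda)$ such that, with $M=(1+|x_0|)e^{C(1+\omega(0,1))}$, all grid points $s<t$ satisfy
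\[
|x_t|\le M,\qquad |x_{s,t}|\le M\omega(s,t)^\gamma,\qquad |x_{s,t}-b(s,x_s)z_{s,t}|\le M\omega(s,t)^{\beta+\gamma}.
\]
\end{lemma}

For $p\ge2$ and continuous $z$, define $\cN(z)^p=\sum_I|I|^{1-\gamma p}|z_I|^p$, the sum running over the dyadic intervals of $[0,1]$. Summing a geometric series shows that, for $\gamma'>\gamma$,
\begin{equation}\label{eq:N}
\|\cN(z)\|_{L^p}\le C\sup_{s<t}\frac{\|z_{s,t}\|_{L^p}}{(t-s)^{\gamma'}} .
\end{equation}

\begin{lemma}[Compactness]\label{lem:comp}
The $(\gamma-\frac1p)$-H\"older seminorm and the $\frac1\gamma$-variation of $z$ are at most $C\cN(z)$. Suppose that $b_n\in\cS(\beta,\Lambda)$ converge pointwise to $b$, that $z^n\to z$ uniformly with $\sup_n\cN(z^n)<\infty$, and that $x_0^n\to x_0$. Let $\bar x^n$ be the linearly interpolated Euler schemes for $(b_n,z^n,x_0^n)$, on grids of $[0,1]$ with mesh tending to zero. Then $(\bar x^n)$ is bounded in the same two seminorms, and each of its uniform limit points solves $dy=b(t,y)\,dz$ with $y_0=x_0$.
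\end{lemma}

In particular, solutions exist. When the solution is unique, it is the limit of its Euler schemes.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\frac12<\gamma<\gamma'<H$ such that $\gamma+\beta>1$, $\theta<\gamma-\frac1p$ and $\mathfrak p>\frac1\gamma$. We may decrease $\beta$ so that $\beta\le\gamma$.

\step{1}{The driver}
The finite-dimensional distributions of $\bar z^L$ converge to those of $z$ by the non-central limit theorem \cite{DM,Ta}, which needs only square integrability. Put $a_n^2=n\sum_{|k|<n}|\rho(k)|^q$. Then
\[
\Bigl\|\sum_{l<n}\phi(\xi_l)\Bigr\|_{L^p}\le C_{p,q}\,a_n\|\phi(\xi_0)\|_{L^p}.
\]
For $p=2$ this follows from the orthogonality of Hermite polynomials. For $p>2$ it is the block estimate of Nourdin and Nualart \cite{NN}, stated in this form in \cite[Section 1.1]{MZ}.

By Karamata's theorem, $a_n$ is regularly varying of index $H$ and $\lambda_La_L$ is bounded. Potter's bounds give $\lambda_La_n\le C(n/L)^{\gamma'}$ for $1\le n\le L$. By stationarity and linear interpolation, $\|\bar z^L_{s,t}\|_{L^p}\le C|t-s|^{\gamma'}$ for all $s,t$. So $\cN(\bar z^L)$ is tight by \eqref{eq:N}, and $\bar z^L\to z$ in distribution in the uniform norm.

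\step{2}{The limit equation}
For $w\in C^\beta$, Assumption~\ref{ass:sigma} puts $(t,x)\mapsto\sigma(w_t,x)$ in $\cS(\beta,\Lambda)$, with $\Lambda$ depending only on a bound for the H\"older norm of $w$. The path $\mathbf w$ lies in $C^\beta$ almost surely, by lower semicontinuity of the seminorm.

For $(z,w)\in C^\gamma\times C^\beta$, the Young--Lo\`eve estimate \cite[Theorem 6.8]{FV10} shows that $y$ is a solution exactly when, for some $C$ and all $s<t$,
\begin{equation}\label{eq:sol}
|y_{s,t}|\le C|t-s|^\gamma,\qquad |y_{s,t}-\sigma(w_s,y_s)z_{s,t}|\le C|t-s|^{\beta+\gamma}.
\end{equation}
By the Arzel\`a--Ascoli theorem, the pairs $(z,w)$ that admit two solutions from $h_0$ therefore form a relative $F_\sigma$ set for the uniform topology. Theorem~\ref{thm:uniq} and Fubini's theorem now give almost sure existence and uniqueness for \eqref{eq:limit}. The solution is a measurable function of $(z,\mathbf w)$, being the limit of its Euler schemes.

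\step{3}{Convergence}
Every subsequence has a further subsequence along which $(\bar z^L,w^L,\cN(\bar z^L),[w^L]_\beta)$ converges in distribution. By Skorokhod's representation theorem we may assume that it converges almost surely. The first two components of the limit have the law of $(z,\mathbf w)$.

The hidden states form the Euler scheme with coefficient $\sigma(w^L_t,x)$ and driver $\bar z^L$. Lemma~\ref{lem:comp} and Step 2 give $\bar h^L\to\mathbf h$ uniformly, almost surely. Both $\bar z^L$ and $\bar h^L$ are bounded in the $(\gamma-\frac1p)$-H\"older norm and in $\frac1\gamma$-variation. Interpolation with the uniform norm gives convergence in the two norms of the theorem. The law of the limit does not depend on the subsequence. \qed

\subsection{Proof of Theorem \ref{thm:blow}}

Let $D_R$ be the closed ball of radius $R$ in $\R^d$.

\step{1}{Reduction to long times}
By regular variation we can choose $n=n(L)\to\infty$ with $\lambda_L/\lambda_n^*\to1$, and then $n/L\to0$. Fix an integer $T$. The first $Tn$ layers form a network of depth $Tn$ with scaling $\lambda_L\sim T^H\lambda^*_{Tn}$. Its inner weights converge to the constant path $\mathbf w_0$.

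The proof of Theorem~\ref{thm:main} applies along any sequence of depths tending to infinity. With self-similarity, it gives
\[
\limsup_{L\to\infty}\P\Bigl(\max_l|h_l|\le R\Bigr)\le\P\Bigl(\sup_{t\le T}|y_t|\le R\Bigr).
\]
Here $dy=b(y)\,dZ$, $y_0=h_0$, and $b$ is a non-zero multiple of $\sigma(\mathbf w_0,\cdot)$. We condition on $\mathbf w_0$ and let $T\to\infty$. It then suffices to prove that, for deterministic unconfined $b$, the solution on $[0,\infty)$ almost surely leaves $D_R$.

\step{2}{One control for all starting points}
Each $x\in D_R$ is driven out of $D_R$ by some piecewise linear path, and the same path works for nearby points. By compactness, finitely many paths suffice. Run each of them followed by its time reversal, which returns every point to where it began. After reparametrization we obtain a piecewise linear path $\zeta$ on $[0,1]$ such that every solution of $dy=b(y)\,d\zeta$ starting in $D_R$ leaves $D_R$.

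\step{3}{Exit has positive probability}
Let $E_T$ be the event that every solution of $dy=b(y)\,dZ$ starting in $D_R$ leaves $D_R$ during $[0,T]$. It is measurable, because uniqueness and Lemma~\ref{lem:comp} make the solution continuous in its starting point.

Suppose that $\P(E_T)=0$ for all $T$. Then $E_T$ is also null for the measure $\Q_T$ of Lemma~\ref{lem:steer} below. By that lemma and \eqref{eq:N} with $p=2$, the path $Z_{T\cdot}$ under $\Q_T$ converges uniformly to $\zeta$ in probability as $T\to0$, and $\cN(Z_{T\cdot})$ is tight.

We can therefore select sample paths $z^n\to\zeta$ with $\cN(z^n)$ bounded, for which uniqueness holds and some solution $y^n$ stays in $D_R$. Approximate $y^n$ within $1/n$ by one of its Euler schemes, of mesh at most $1/n$. Along a subsequence, Lemma~\ref{lem:comp} gives a solution driven by $\zeta$ that stays in $D_R$. This contradicts Step 2.

\step{4}{Conclusion}
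Choose $T$ with $\P(E_T)>0$. The shift of the increments of $B$ by $T$ is ergodic, so almost surely the shifted event occurs on some window $[iT,(i+1)T]$. The solution is then either outside $D_R$ at time $iT$, or it leaves $D_R$ during that window. \qed

\subsection{Proof of Theorem \ref{thm:uniq}}

Choose $\gamma\in(\frac12,H)$ with $\gamma+\beta>1$, and assume without loss of generality that $\beta\le\gamma$. Existence follows from Lemma~\ref{lem:comp}. Solutions are bounded, so by using countably many cut-offs we may assume that $b(t,\cdot)$ vanishes outside $D_{R-1}$. Below, $\sC$ denotes finite random constants that do not depend on $n$.

\step{1}{Smoothed Euler flows}
Mollify $b$ in space at scale $2^{-n}$. The result $b_n$ lies in $\cS(\beta,2\Lambda)$, vanishes outside $D_R$, and satisfies
\[
|b_n-b|\le\Lambda2^{-n},\qquad \operatorname{Lip}(b_n)\le\Lambda,\qquad \operatorname{Lip}(\nabla b_n)\le C2^n .
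\]
Fix an integer $m_1$ with $m_1(\gamma-\frac12)>2$, and put $N=2^{m_1n}$. Let $F_i(x)=x+b_n(t_i,x)Z_{I_i}$ if $\Lambda|Z_{I_i}|\le\frac12$, and let $F_i$ be the identity otherwise. Almost surely, the second case does not occur for large $n$.

Each $F_i$ is a diffeomorphism that fixes every point outside $D_R$. Both $F_i$ and its inverse are $2$-Lipschitz. Put $\Phi_{i,i'}=F_{i'-1}\circ\dots\circ F_i$, and let $\Delta_l$ be the largest Lipschitz constant of the maps $\Phi_{i,i'}^{\pm1}$ with $i\le i'\le l$. Then $\Delta_0=1$ and $\Delta_l\le2\Delta_{l-1}$. We claim that almost surely, for all large $n$,
\begin{equation}\label{eq:lip}
\Delta_N\le\exp\bigl(\sC n^{(1-\gamma)/\gamma}\bigr).
\end{equation}
The exponent $(1-\gamma)/\gamma$ is smaller than $1$, so this bound is $2^{o(n)}$.

\step{2}{A polynomial family of two-sided pairs}
For each entry $a$ of $\Lambda^{-1}\nabla b_n$, each $l\le N$ and all $u,u'\in N^{-1}\mathbb Z^d\cap D_{R+1}$, define
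\[
f_i=a\bigl(t_i,\Phi_{0,i}(u)\bigr),\qquad g_i=a\bigl(t_i,\Phi_{i+1,l}^{-1}(u')\bigr)\qquad(i<l),
\]
and $f_i=g_i=0$ for $i\ge l$. These are two-sided pairs, and for large $n$ there are at most $N^{2d+2}$ of them. Apply Proposition~\ref{prop:key} with $K=(2d+2)\log N$ to each coordinate of $Z$. By the Borel--Cantelli lemma, its conclusion holds almost surely for all large $n$.

\step{3}{Bootstrap}
Suppose that $\Delta_l\le2^{n+1}$. Take any $x\in D_R$ and put $X_i=\Phi_{0,i}(x)$. Let $u$ and $u'$ be lattice points nearest to $X_0$ and $X_l$. For $i<l$,
\[
|\Phi_{0,i}(u)-X_i|+|\Phi_{i+1,l}^{-1}(u')-X_{i+1}|\le C2^n/N,\qquad |X_{i+1}-X_i|\le\sC N^{-\gamma}.
\]
Hence, for large $n$,
\[
|f_i-a(t_i,X_i)|+|g_i-a(t_i,X_i)|\le\sC4^nN^{-\gamma}\le N^{-1/2}.
\]
So the bound of Proposition~\ref{prop:key} applies to this pair. Replacing $f_i$ by $a(t_i,X_i)$ changes the integral between grid points $s<t$ by at most $\sC N^{1/2-\gamma}(t-s)$. The matrix-valued path $G$ with increments $G_{I_i}=\nabla b_n(t_i,X_i)Z_{I_i}$ therefore satisfies
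\[
|G_{s,t}|\le\sC n^{1-\gamma}(t-s)^\gamma\qquad\text{for grid points }s<t\le t_l .
\]

The Jacobian $\nabla\Phi_{i,i'}(X_i)$ is the ordered product of the matrices $\mathrm{Id}+G_{I_j}$, $i\le j<i'$. It is thus the Euler scheme of a linear equation driven by $G$. Lemma~\ref{lem:euler}, with $\omega(s,t)=\sC n^{(1-\gamma)/\gamma}(t-s)$, bounds it by $\exp(\sC n^{(1-\gamma)/\gamma})$.

The transposed inverse is also such a scheme, with increments $((\mathrm{Id}+G_{I_j})^{-1}-\mathrm{Id})^{\mathsf T}$. These differ from $-G_{I_j}^{\mathsf T}$ by at most $\sC N^{-2\gamma}\le\sC/N$, so the same bound holds.

As $x$ ranges over $D_R$, so does $X_i$, and the Jacobian is the identity outside $D_R$. We have shown that $\Delta_l\le2^{n+1}$ implies $\Delta_l\le\exp(\sC n^{(1-\gamma)/\gamma})$, with $\sC$ independent of $l$. For large $n$ the last bound is at most $2^n$, so $\Delta_{l+1}\le2^{n+1}$. Induction on $l$ proves \eqref{eq:lip}.

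\step{4}{Every solution is the limit of these flows}
Fix a sample path for which \eqref{eq:lip} holds, and let $y$ be any solution. Put $s_i=i2^{-n}$, and let $\Psi_{i,i'}$ be the map $\Phi$ from time $s_i$ to time $s_{i'}$. Compare both $y_{s_{i+1}}$ and $\Psi_{i,i+1}(y_{s_i})$ with $y_{s_i}+b(s_i,y_{s_i})Z_{s_i,s_{i+1}}$. The Young--Lo\`eve estimate as in \eqref{eq:sol}, Lemma~\ref{lem:euler} and the bound on $|b_n-b|$ give
\[
|y_{s_{i+1}}-\Psi_{i,i+1}(y_{s_i})|\le C_y2^{-n(\beta+\gamma)},
\]
with $C_y$ independent of $n$. Telescoping $\Psi_{j,i}(y_{s_j})$ over $0\le j\le i$ yields
\[
\max_i|y_{s_i}-\Psi_{0,i}(y_0)|\le C_y2^{-n(\beta+\gamma-1)}\Delta_N\longrightarrow0 .
\]
Thus $y_0$ determines $y$ at all dyadic times, and hence everywhere. \qed

\subsection{Proof of Proposition \ref{prop:key}}

Put $\eps=(H-\gamma)/q$ and $\gamma_j=1-j(\frac\alpha2+\eps)$, so that $\gamma_0=1$ and $\gamma_q=\gamma$. Constants $C$ depend only on $\alpha,q,\gamma$. By Lemma~\ref{lem:fb}, reversing time exchanges $(B,P,f)$ with $(\tilde B,\tilde P,g)$. We give the forward estimates, and each has a backward counterpart with the same proof.

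\step{1}{The forward part is an It\^o integral}
Let $1\le j\le q$, $\eta=\gamma_{j-1}$ and $I=[s_0,s_1]$. For an $\eta$-H\"older path $Y$ and $s>s_0$, put $e=\min(s,s_1)$ and
\begin{equation}\label{eq:u}
u_s(Y,I)=(s-s_0)^{\mu-1}Y_{s_0,e}+(1-\mu)\int_{s_0}^e(s-t)^{\mu-2}Y_{t,e}\,dt .
\end{equation}
Put $u_s(Y,I)=0$ for $s\le s_0$. The integral converges because $\eta+\mu-1=\gamma_j+\eps-\frac12>0$. Formula \eqref{eq:u} is $\int_{s_0}^e(s-t)^{\mu-1}dY_t$ integrated by parts, so it is linear in $Y$ and additive in $I$. It gives directly
\begin{align}
\int_I u_s^2\,ds&\le C[Y]_{\eta,I}^2|I|^{2\gamma_j+2\eps},\label{eq:qv}\\
|\partial_su_s|&\le C[Y]_{\eta,I}\min\bigl\{(s-s_1)^{\eta+\mu-2},\,|I|^\eta(s-s_1)^{\mu-2}\bigr\}\qquad(s>s_1).\label{eq:du}
\end{align}

The kernel of $P^j_I$ vanishes unless its last variable $s$ exceeds $s_0$ and all the other variables. For fixed $s$ it equals $\int_I(s-t)_+^{\mu-1}k_t^{\otimes(j-1)}dt$. By Tonelli's theorem, this is \eqref{eq:u} applied to the $L^2$-valued path $\int_0^\cdot k_t^{\otimes(j-1)}dt$. Its image under $\cI_{j-1}$ is thus $u_s(Z^{(j-1)},I)$. Since the Skorokhod integral of an adapted process is its It\^o integral \cite[Section 1.3]{Nu},
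\begin{equation}\label{eq:ito}
P^j_I=\int_{s_0}^\infty u_s(Z^{(j-1)},I)\,dB_s .
\end{equation}

\step{2}{Regularity of the noise}
The variables $Z^{(j)}_I$, $P^j_I$ and $\tilde P^j_I$ lie in the $j$-th chaos and have $L^2$ norm at most $C|I|^{1-j\alpha/2}$. By hypercontractivity and the Borel--Cantelli lemma, there is a finite random variable $\sR\ge1$ such that
\begin{equation}\label{eq:R}
|Z^{(j)}_I|+|P^j_I|+|\tilde P^j_I|\le\sR|I|^{\gamma_j}\qquad(1\le j\le q,\ I\text{ dyadic}).
\end{equation}
We enlarge $\sR$ so that, for $t\in[0,1]$ and $s\in\R$,
\begin{equation}\label{eq:RB}
|B_s-B_t|+|\tilde B_s-\tilde B_t|\le\sR\max\bigl\{|s-t|^{1/2-\eps},|s-t|^{1/2+\alpha/4}\bigr\}.
\end{equation}

\step{3}{Splitting the integral}
Fix a two-sided pair, and put $Y^j=\int_0^\cdot f\,dZ^{(j)}$ and $\tilde Y^j=\int_0^\cdot g\,dZ^{(j)}$. Let $I=[s_0,s_1]$ be dyadic with $|I|\ge1/N$. Since $f_i$ is $\cF_{t_i}$-measurable, it can be moved inside the integral \eqref{eq:ito} for $P^j_{I_i}$. With $u_s=u_s(Y^{j-1},I)$, this gives
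\[
\sum_{I_i\subset I}f_iP^j_{I_i}=M^j_I+T^j_I,\qquad M^j_I=\int_{s_0}^{s_1}u_s\,dB_s,\quad T^j_I=\int_{s_1}^\infty u_s\,dB_s .
\]
On $(s_1,\infty)$ the function $u$ is $\cF_{s_1}$-measurable, smooth, bounded and $O(s^{\mu-1})$. Hence $T^j_I=-\int_{s_1}^\infty(B_s-B_{s_1})\,\partial_su_s\,ds$. We split this integral where $s-s_1$ equals $|I|$ and $1$. Then \eqref{eq:du} and \eqref{eq:RB} give
\begin{equation}\label{eq:tail}
|T^j_I|\le C\sR\,[Y^{j-1}]_{\gamma_{j-1},I}\,|I|^{\gamma_j}.
\end{equation}
Symmetrically, $\sum_{I_i\subset I}g_i\tilde P^j_{I_i}=\tilde M^j_I+\tilde T^j_I$, where both terms are built from $\tilde Y^{j-1}$ and $\tilde B$.

If $\max_i|f_i-g_i|\le N^{-1/2}$, then exchanging $f$ and $g$ in either sum costs at most $N|I|\cdot N^{-1/2}\sR N^{-\gamma_j}\le\sR|I|$. Lemma~\ref{lem:fb} then gives
\begin{equation}\label{eq:split}
\max\bigl\{|Y^j_I|,|\tilde Y^j_I|\bigr\}\le\kappa\bigl(|M^j_I|+|\tilde M^j_I|+|T^j_I|+|\tilde T^j_I|+\sR|I|\bigr).
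\end{equation}

\step{4}{There are few bad intervals}
Call a dyadic interval $I$ with $|I|\ge1/N$ \emph{forward bad} if, for some $j\in\{1,\dots,q\}$,
\[
\int_Iu_s(Y^{j-1},I)^2ds\le|I|^{2\gamma_j+\eps}\quad\text{and}\quad|M^j_I|>|I|^{\gamma_j}.
\]
Define \emph{backward bad} symmetrically, and call $I$ \emph{bad} if it is either. Being forward bad is an $\cF_{s_1}$-measurable event. By the exponential martingale inequality, its probability given $\cF_{s_0}$ is at most $p_I=2q\exp(-\frac12|I|^{-\eps})$. The sum $S$ of $p_I$ over all dyadic intervals is finite.

By successive conditioning, any $m$ given intervals with disjoint interiors are all forward bad with probability at most $\prod p_I$. So $m$ such intervals exist with probability at most $S^m/m!$. The same holds backward.

Take $m=\lceil K\rceil+m_0$, where the constant $m_0$ is so large that $2S^m/m!\le e^{-2m}$. Now take a union bound over the family. With probability at least $1-e^{-K}$, no pair has $2m$ bad intervals with disjoint interiors. From now on we work on this event, with a pair that satisfies $\max_i|f_i-g_i|\le N^{-1/2}$.

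\step{5}{Clean intervals}
Let $C_0=1$ and $C_j=C'\sR(1+C_{j-1})$, where $C'$ is a sufficiently large constant. Choose $\tau\in(0,1]$ with $CC_q^2\tau^\eps\le1$, where $C$ is the constant in \eqref{eq:qv}. Both $C_j$ and $\tau$ depend only on $\sR$.

Call a dyadic interval of length at least $1/N$ \emph{clean} if it has length at most $\tau$ and contains no bad interval. Otherwise call it \emph{dirty}. We claim that, for clean $I$,
\begin{equation}\label{eq:clean}
[Y^j]_{\gamma_j,I}\le C_j,\qquad[\tilde Y^j]_{\gamma_j,I}\le C_j\qquad(0\le j\le q).
\end{equation}
For $j=0$ this holds because $|f|,|g|\le1$. Assume it for $j-1$, and let $J\subset I$ be dyadic.

If $|J|\ge1/N$, then \eqref{eq:qv} and the choice of $\tau$ show that the first condition in the definition of a bad interval holds on $J$, in both directions. As $J$ is not bad, $|M^j_J|$ and $|\tilde M^j_J|$ are at most $|J|^{\gamma_j}$. By \eqref{eq:tail} and \eqref{eq:split}, both $|Y^j_J|$ and $|\tilde Y^j_J|$ are at most $C\sR(1+C_{j-1})|J|^{\gamma_j}$.

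If $|J|<1/N$, the integrands are constant on $J$, and the same bound follows from \eqref{eq:R}. Dyadic chaining now proves \eqref{eq:clean} for $j$.

\step{6}{Summation over scales}
By Step 4, there are at most $\bar m=2m+1/\tau$ dirty intervals of each length. Let $I$ be dyadic with $|I|\ge1/N$. Partition it into its maximal clean subintervals and its dirty cells of length $1/N$.

Every piece other than $I$ itself has a dirty parent. So there are at most $\min\{2\bar m,|I|/\delta\}$ pieces of length $\delta$. By \eqref{eq:clean} and \eqref{eq:R}, each contributes at most $C_q\delta^\gamma$ to $|Y^q_I|$. Summing over dyadic $\delta$, and splitting the sum at $\delta=|I|/\bar m$, we get
\[
|Y^q_I|\le C_q\sum_\delta\min\{2\bar m,|I|/\delta\}\,\delta^\gamma\le CC_q\,\bar m^{1-\gamma}|I|^\gamma .
\]
Shorter dyadic intervals satisfy this bound by \eqref{eq:R}. Chaining, together with $\bar m\le(4+2m_0+1/\tau)K$, completes the proof. \qed

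\subsection{Technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:fb}]
For $t\ne u$, the beta integral gives
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle k_t,k_u\rangle=\langle\check k_t,\check k_u\rangle=\Beta(\mu,\alpha)|t-u|^{-\alpha},\\
\langle\check k_t,k_u\rangle+\langle k_t,\check k_u\rangle=\Beta(\mu,\mu)|t-u|^{-\alpha}.
\end{gathered}
\end{equation}
Since $j\alpha<1$, all the kernels in the statement are square integrable, with norm $C|I|^{1-j\alpha/2}$.

For bounded intervals $J\subset\R$, put $k_J=\int_Jk_u\,du$ and $\check k_J=\int_J\check k_u\,du$. Each of these two families is total in $L^2(\R)$. Indeed, it is invariant under translation, and its members have Fourier transforms that are non-zero almost everywhere. By \eqref{eq:gram} the two families have the same inner products. So there is a unitary operator $U$ with $U\check k_J=k_J$.

Define the white noise $\tilde B(h)=B(Uh)$, so that $\tilde\cI_j=\cI_j\circ U^{\otimes j}$. It remains to prove that
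\begin{align*}
\int_Ik_t^{\otimes j}dt&=U^{\otimes j}\int_I\check k_t^{\otimes j}dt\\
&=\kappa\int_Ik_t^{\otimes(j-1)}\otimes\check k_t\,dt+\kappa\,U^{\otimes j}\int_I\check k_t^{\otimes(j-1)}\otimes k_t\,dt .
\end{align*}
Pair each expression with $k_{J_1}\otimes\dots\otimes k_{J_j}=U^{\otimes j}(\check k_{J_1}\otimes\dots\otimes\check k_{J_j})$. By Tonelli's theorem and \eqref{eq:gram}, all three pairings equal $\int_I\prod_{i\le j}\langle k_t,k_{J_i}\rangle\,dt$. These tensors are total, so the identities follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
Write $b_s=b(s,x_s)$, $\mathcal R_{s,t}=x_{s,t}-b_sz_{s,t}$ and $\nu=\beta+\gamma>1$. We show by induction on the number of steps in $[s,t]$ that
\begin{equation}\label{eq:local}
|\mathcal R_{s,t}|\le A_0(1+|x_s|)\,\omega(s,t)^\nu\qquad\text{if }\omega(s,t)\le\delta .
\end{equation}
Here $A_0=4\Lambda(\Lambda+2)/(1-2^{1-\nu})$, and $\delta\le1$ is so small that $A_0\delta^\beta\le1$ and $2^{-\nu}(2+(\Lambda+1)\delta^\gamma)\le\frac12(1+2^{1-\nu})$.

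For a single step, $\mathcal R_{s,t}=0$. Otherwise write $\omega=\omega(s,t)$. Let $u$ be the last grid point in $[s,t)$ with $\omega(s,u)\le\omega/2$, and let $u^+$ be the next grid point. Then $\omega(u^+,t)\le\omega/2$, and
\[
\mathcal R_{s,t}=\mathcal R_{s,u}+\mathcal R_{u^+,t}+(b_u-b_s)z_{u,u^+}+(b_{u^+}-b_s)z_{u^+,t}.
\]
For grid points $u'\in[s,t)$, the induction hypothesis gives $|x_{s,u'}|\le(\Lambda+1)(1+|x_s|)\omega^\gamma$. Hence $|b_{u'}-b_s|\le\Lambda(\Lambda+2)(1+|x_s|)\omega^\beta$. It follows that
\[
|\mathcal R_{s,t}|\le(1+|x_s|)\,\omega^\nu\bigl(A_02^{-\nu}(2+(\Lambda+1)\delta^\gamma)+2\Lambda(\Lambda+2)\bigr),
\]
which proves \eqref{eq:local}.

Now cut the grid greedily, ending each piece at the first point where its $\omega$-value exceeds $\delta$. There are at most $1+\omega(0,1)/\delta$ pieces. On a piece with $\omega$-value $\omega_i$, the quantity $1+|x|$ grows by a factor of at most $\Lambda+2$ before the last step. It grows by a factor of at most $1+\Lambda\omega_i^\gamma\le(1+\Lambda)e^{\omega_i}$ in that step. This gives the bound on $|x_t|$. The other two bounds follow from \eqref{eq:local} when $\omega(s,t)\le\delta$, and from the bound on $|x_t|$ otherwise.
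\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $\chi(s,t)$ be the part of the sum $\cN(z)^p$ that comes from intervals $I\subset[s,t]$. It is superadditive. Decompose $(s,t)$ into dyadic intervals, at most two of each length. Each satisfies $|z_I|\le\chi(s,t)^{1/p}|I|^{\gamma-1/p}$, so
\[
|z_{s,t}|\le C\chi(s,t)^{1/p}(t-s)^{\gamma-1/p}.
\]
Put $\eta=1-1/(\gamma p)\in(0,1)$. The function $\chi(s,t)^{1-\eta}(t-s)^\eta$ is superadditive by H\"older's inequality. This proves the first assertion.

Adding $t-s$ to a multiple of this function gives, for each $z^n$, a function $\omega_n$ as in Lemma~\ref{lem:euler} with $\omega_n(s,t)\le C(t-s)^\eta$ uniformly in $n$. That lemma bounds both seminorms on the grid, and linear interpolation changes them by at most a constant factor.

Let $y$ be a limit point and $\pi$ a partition of $[0,t]$. Apply the last bound of Lemma~\ref{lem:euler} at grid points that approximate $\pi$, sum over the intervals, and let $n\to\infty$. This gives
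\[
\Bigl|y_t-x_0-\sum_{[u,u']\in\pi}b(u,y_u)z_{u,u'}\Bigr|\le C|\pi|^{\eta(\beta+\gamma-1)} .
\]
As $y$ has finite $\frac1\gamma$-variation, it is a solution.
\end{proof}

\begin{lemma}[Steering a Hermite process]\label{lem:steer}
Let $\zeta\colon[0,1]\to\R^r$ be continuous and piecewise linear, with $\zeta_0=0$. There is $C$ such that, for each $T\in(0,1]$, some probability measure $\Q_T\ll\P$ has the following properties. The path $t\mapsto\E_{\Q_T}Z_{Tt}$ is $C$-Lipschitz and lies within $T$ of $\zeta$ in the uniform norm. Each coordinate of $Z_{Ts,Tt}$ has $\Q_T$-variance at most $2^q(T|t-s|)^{2H}$.
\end{lemma}

\begin{proof}
The coordinates are independent, so we may take $r=1$. Let $\chi$ be the right derivative of $t\mapsto\zeta_{t/T}$, a step function on $[0,T)$.

Suppose first that $q=1$. For $t_0\in[0,T)$, the function $(x-t_0)_+^{-\mu}\mathbf 1_{x\le T}$ is square integrable. For $t\le T$, its inner product with $k_t$ is $\Beta(\mu,1-\mu)\mathbf 1_{t>t_0}$. A Cameron--Martin shift by a linear combination of these functions therefore adds $\int_0^t\chi$ to $Z_t$, and this proves the lemma.

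Now let $q\ge2$. Divide $[0,T]$ into cells of length $\delta$. Put $e_i=\delta^{-1/2}\mathbf 1_{[i\delta,(i+1)\delta)}$ and $\eta_i=B(e_i)$. Choose a bounded function $\vartheta$ with $\E[\vartheta(\eta_0)H_m(\eta_0)]=\mathbf 1_{m=q}$ for $0\le m\le q$. A suitable polynomial restricted to $[-1,1]$ will do. Define
\[
\varpi(x)=A\Bigl(\int_0^1(x-y)_+^{\mu-1}dy\Bigr)^q,\qquad \epsilon_i=\frac{\delta^{1-H}\chi(i\delta)}{\int\varpi}.
\]
The function $\varpi$ is bounded, vanishes on $(-\infty,0]$, and is $O(x^{-q(1-\mu)})$ at infinity, where $q(1-\mu)>1$. Let $\Q$ have density $\prod_i(1+\epsilon_i\vartheta(\eta_i))$. For small $\delta$, every factor lies in $[0,2]$. Under $\Q$ the $\eta_i$ remain independent, and $\E_\Q H_m(\eta_i)=\epsilon_i\mathbf 1_{m=q}$ for $1\le m\le q$.

Expand $X=\cI_q(F)$ in Hermite polynomials, using an orthonormal basis that extends $(e_i)$. Let $X_S$ collect the terms that involve $\eta_i$ exactly for $i\in S$; necessarily $|S|\le q$. Only the terms $\langle F,e_i^{\otimes q}\rangle H_q(\eta_i)$ have non-zero $\Q$-mean. Integrating out any $\eta_i$ with $i\in S$ annihilates $X_S-\E_\Q X_S$, so these centred components are orthogonal under $\Q$. Therefore
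\[
\E_\Q X=\sum_i\epsilon_i\langle F,e_i^{\otimes q}\rangle,\qquad
\Var_\Q X\le\sum_S\E_\Q X_S^2\le2^q\sum_S\E X_S^2=2^q\,\E X^2 .
\]
This gives the variance bound. Since $A\langle k_u,e_i\rangle^q=\delta^{H-1}\varpi(u/\delta-i)$, it also gives
\[
\E_\Q Z_t=\frac1{\int\varpi}\int_0^t\sum_i\chi(i\delta)\,\varpi(u/\delta-i)\,du .
\]
The integrand is bounded by $C\|\chi\|_\infty$, and $T\|\chi\|_\infty$ is the Lipschitz constant of $\zeta$. As $\delta\to0$, the right side converges uniformly on $[0,T]$ to $\int_0^t\chi$. Take $\Q_T=\Q$ with $\delta$ small enough.
\end{proof}

\end{document}
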